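# A Short Correctness Proof for Hypertableau Reasoning

Claude

*Autonomous unpublished manuscript*

## Abstract

The main theorem of Motik, Shearer, and Horrocks on the hypertableau calculus states that the calculus decides satisfiability in the description logic $\mathcal{SHOIQ}^+$ and can be implemented in 2NExpTime. We give a shorter, self-contained proof. One observation about merging replaces the case tables, one family of local maps yields completeness, and one inequality on the names of individuals bounds the number of new nominals. We also show that the published definitions need two small provisos, without which the theorem is false, and that the published claim that *every* derivation is finite is false.

## 1. Introduction

Description logics (Baader et al., 2007) provide the semantics of the ontology language OWL, and the reasoner HermiT is built on the hypertableau calculus of Motik, Shearer, and Horrocks (2009), henceforth MSH. Their algorithm removes transitivity from a knowledge base $\mathcal K$ by an encoding $\Omega$, normalizes the result by a transformation $\Delta$, and translates it into clauses by a function $\Xi$. Their Theorem 1 says that $\mathcal K$ is satisfiable exactly if some derivation for $\Xi(\Delta(\Omega(\mathcal K)))$ has a clash-free leaf, and that this test can be implemented in 2NExpTime.

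The original proof is a long case analysis. In this paper we prove the theorem for the full logic, with anywhere blocking and binary coding of numbers, using none of the lemmas of MSH. Three points must be stated at the outset.

- The encoding $\Omega$ must take inverses of transitive roles and symmetry axioms into account (Proviso 1).
- A successor of a root individual must not be blocked by certain other neighbors of that root (Proviso 2). The termination proof of MSH takes successors of roots to be never blocked, which implies this proviso, but their definition does not say so.
- Some derivations are infinite, contrary to Lemma 7 of MSH. This does not affect the theorem, which leaves the order of rule applications to the implementation. We prove termination for all derivations that avoid two kinds of merge, and we give a strategy that avoids them.

Section 5 gives a counterexample for each point.

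## 2. Preliminaries

A *role* is an atomic role $R$ or its inverse $R^-$. The function $\mathsf{inv}$ exchanges the two, and $R^-(s,t)$ abbreviates $R(t,s)$. *Concepts* are built from $\top$, $\bot$, atomic concepts $A$, and nominals $\{a\}$ by $\neg$, $\sqcap$, $\sqcup$, $\exists R.C$, $\forall R.C$, $\exists S.\mathsf{Self}$, ${\ge}n\,S.C$, and ${\le}n\,S.C$. A *knowledge base* consists of

- an RBox of axioms $R_1\sqsubseteq R_2$, $\mathsf{Tra}(R)$, $\mathsf{Sym}(R)$, $\mathsf{Ref}(R)$, $\mathsf{Irr}(S)$, $\mathsf{Asy}(S)$, and $\mathsf{Dis}(S_1,S_2)$,
- a TBox of general concept inclusions (GCIs) $C\sqsubseteq D$, and
- an ABox of assertions $C(a)$, $R(a,b)$, $a\approx b$, and $a\not\approx b$.

Let $\sqsubseteq^*$ be the reflexive-transitive closure of the role inclusions and their inverses. The roles $S,S_1,S_2$ above must be *simple*: no role $T$ below them in $\sqsubseteq^*$ has $\mathsf{Tra}(T)$ or $\mathsf{Tra}(\mathsf{inv}(T))$ in the RBox. The semantics is the standard one. We write $\mathsf{nnf}(C)$ for the negation-normal form of $C$, and $\dot\neg C$ for $\mathsf{nnf}(\neg C)$.

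**Proviso 1.** Before $\Omega$ is applied, we add $\mathsf{Tra}(\mathsf{inv}(R))$ for each axiom $\mathsf{Tra}(R)$, and $R\sqsubseteq\mathsf{inv}(R)$ for each axiom $\mathsf{Sym}(R)$.

These additions are logical consequences. They preserve simplicity, because $T\sqsubseteq^*S$ holds afterwards only if $T\sqsubseteq^*S$ or $\mathsf{inv}(T)\sqsubseteq^*S$ held before.

MSH leave the treatment of $\top$ and $\bot$ in clauses implicit. We regard $\top$ as an atomic concept that is tacitly asserted of every individual, and $\bot$ as $\neg\top$. The letter $B$ denotes a *literal* concept, that is, $A$ or $\neg A$.

## 3. Motivation and Proof Overview

### 3.1 Causes of Difficulty

The calculus builds trees of *blockable* individuals below a set of *root* individuals. Nominals can make a blockable individual adjacent to a root other than its parent, and we then call it a *stray* of that root. Strays cause two problems. Unraveling copies them, which may violate an at-most restriction at the root. The *NI*-rule prevents this by turning strays into new roots, but then the number of roots must be bounded.

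### 3.2 The Proof at a Glance

*Shape.* MSH maintain seven invariants, including a list of the possible forms of equalities, and check them with three tables of cases. No such list is needed. An annotated equality names a common neighbor of its two sides, and this determines where a merge can go.

*Soundness.* We interpret all possible root names before the derivation starts, so their interpretation never needs repair.

*Completeness.* We first map the neighborhood of each element of the model into the final ABox, and then define the model from these maps. Each clause inspects one neighborhood, so it transfers in one step.

*Termination.* MSH measure a root by its current distance from a named individual, and they maintain a three-part invariant on role assertions and equalities. We use the length of the root's name, which never changes, and one inequality about strays.

### 3.3 Related Work

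The calculus and the division into soundness, completeness, and termination are due to MSH; the *NI*-rule is also presented by Motik et al. (2008). Unraveling into paths and steering a derivation by a model are standard (Horrocks, Sattler, & Tobies, 2000), and our local maps are modeled on graph coverings. The preprocessing arguments follow Tobies (2001), Motik (2006), and Plaisted and Greenbaum (1986).

The idea of trading the level of a new nominal against the depth of a tree node comes from Horrocks and Sattler (2007), whose algorithm also relies on a rule application strategy. Our inequality is that of MSH with a different measure. Tena Cucala, Cuenca Grau, and Horrocks (2018) bound the length of nominal names in a consequence-based calculus.

Hoehndorf (2026) reports wrong answers of several implemented reasoners, HermiT among them, and scheduling conditions needed by a different tableau procedure. Our counterexamples concern the published calculus rather than any implementation, and we know of no earlier account of them.

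## 4. Correctness of the Satisfiability Checking Algorithm

Definitions 1–4 restate the algorithm of MSH. We reason only about the clauses that $\Xi$ produces, which is all that the theorem requires.

### 4.1 Preprocessing

**Definition 1** (Elimination of Transitivity). Let $\mathsf{clos}(\mathcal K)$ be the least set that contains $\mathsf{nnf}(\neg C\sqcup D)$ for each GCI $C\sqsubseteq D$ and $\mathsf{nnf}(C)$ for each assertion $C(a)$, and that is closed under the following operations:

- taking subconcepts,
- passing from ${\le}n\,S.C$ to $\dot\neg C$, and
- passing from $\forall R.C$ to $\forall T.C$, where $T\sqsubseteq^*R$ and $\mathsf{Tra}(T)$ is an axiom.

$\Omega(\mathcal K)$ drops the transitivity axioms and adds $\forall R.C\sqsubseteq\forall T.\forall T.C$ for each $\forall R.C\in\mathsf{clos}(\mathcal K)$ and each such $T$. From then on, $\exists R.C$ stands for ${\ge}1\,R.C$.

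**Definition 2** (Normalization). $\Delta$ adds $\top(a)$ for a fresh $a$, turns each GCI $C\sqsubseteq D$ into $\top\sqsubseteq\mathsf{nnf}(\neg C\sqcup D)$, and applies the following steps exhaustively. Here $\alpha_D$ is a literal over a fresh atomic concept reserved for $D$; its sign is irrelevant to us.

1. Replace a disjunct $D=D_1\sqcap\dots\sqcap D_k$ by $\alpha_D$, and add $\top\sqsubseteq\dot\neg\alpha_D\sqcup D_i$ for each $i$.
2. In a disjunct $\forall R.D$ or ${\ge}n\,R.D$, or an assertion $D(a)$, replace a nonliteral $D$ by $\alpha_D$, and add $\top\sqsubseteq\dot\neg\alpha_D\sqcup\mathsf{nnf}(D)$.
3. In a disjunct ${\le}n\,R.D$, replace a nonliteral $D$ by $\dot\neg\alpha_E$, where $E=\dot\neg D$, and add $\top\sqsubseteq\dot\neg\alpha_E\sqcup E$.
4. Replace $\top\sqsubseteq C\sqcup\neg\{a\}$ by $C(a)$, where an empty disjunction $C$ yields $\top\sqsubseteq\bot$.

**Definition 3** (Clausification). $\Xi$ turns $\top\sqsubseteq\bigsqcup_iC_i$ into the clause $\bigwedge_i\mathsf{lhs}(C_i)\to\bigvee_i\mathsf{rhs}(C_i)$, according to the table below. Different disjuncts share only the variable $x$.

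| $C$ | $\mathsf{lhs}(C)$ | $\mathsf{rhs}(C)$ |
|---|---|---|
| $A$, ${\ge}n\,R.B$ | | $C(x)$ |
| $\neg A$ | $A(x)$ | |
| $\{a\}$ | $O_a(z)$ | $x\approx z$ |
| $\exists R.\mathsf{Self}$ | | $R(x,x)$ |
| $\neg\exists R.\mathsf{Self}$ | $R(x,x)$ | |
| $\forall R.A$ | $R(x,y)$ | $A(y)$ |
| $\forall R.\neg A$ | $R(x,y)\wedge A(y)$ | |
| ${\le}n\,R.A$ | $\bigwedge_{i=0}^{n}(R(x,y_i)\wedge A(y_i))$ | $\bigvee_{i<j}y_i\approx y_j\,@^x_C$ |
| ${\le}n\,R.\neg A$ | $\bigwedge_{i=0}^{n}R(x,y_i)$ | $\bigvee_iA(y_i)\vee\bigvee_{i<j}y_i\approx y_j\,@^x_C$ |

For each nominal $\{a\}$, the concept $O_a$ is fresh and $O_a(a)$ is added to the ABox. The *annotation* $@^x_C$ does not affect the meaning of an equality. Each RBox axiom becomes its defining clause in $x$ and $y$; for example, $\mathsf{Sym}(R)$ becomes $R(x,y)\to R(y,x)$ and $\mathsf{Ref}(R)$ becomes $\top\to R(x,x)$.

Note that every role atom contains $x$, that every $y$-variable occurs in a role atom of the antecedent, and that no $O_a$ occurs in a consequent.

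**Lemma 1** (Preprocessing). *The knowledge base $\mathcal K'=\Delta(\Omega(\mathcal K))$ is computable in polynomial time and equisatisfiable with $\mathcal K$. Every model of $\Xi(\mathcal K')$ is a model of $\mathcal K'$.*

*Proof.* ($\Omega$) Up to negation and a change of the outermost role, the closure consists of subconcepts of the input, so it has polynomial size. The new GCIs follow from $\mathcal K$.

Conversely, let $I\models\Omega(\mathcal K)$. Obtain $J$ by adding to each $R^I$ the transitive closure of $T^I$ for every $T\sqsubseteq^*R$ with $\mathsf{Tra}(T)$. By Proviso 1, this respects inverses and $J$ satisfies the RBox; simple roles are unchanged.

It suffices to show $C^I\subseteq C^J$ for $C\in\mathsf{clos}(\mathcal K)$. We use induction on the nesting depth of restrictions and then on size. Only two cases do not follow from monotonicity or from the simple roles being unchanged.

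- For ${\le}n\,S.C$, the hypothesis for $\dot\neg C$ gives $C^J\subseteq C^I$.
- For $\forall R.C$, a new $R$-edge comes from a $T^I$-path. If the start of the path satisfies $\forall R.C$ in $I$, then it satisfies $\forall T.C$. The GCI $\forall T.C\sqsubseteq\forall T.\forall T.C$ carries this along the path, so the end lies in $C^I\subseteq C^J$.

($\Delta$) Step 4 is an equivalence. Steps 1–3 replace a positive occurrence of a concept $D$ (in Step 3, of $E$) by $\alpha_D$ and state that $\alpha_D\sqsubseteq D$. So the output entails the input, and a model of the input extends to the output by interpreting $\alpha_D$ as $D$. No step copies a complex concept, and each connective, restriction, nominal, or assertion accounts for at most two steps.

($\Xi$) If an element falsifies every $C_i$, assign it to $x$. The remaining variables can be chosen, with $z=a$ for $\{a\}$, to make each $\mathsf{lhs}(C_i)$ true and each $\mathsf{rhs}(C_i)$ false. So the clause fails whenever the GCI does. ∎

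### 4.2 The Hypertableau Calculus

Fix $\mathcal K'$ and let $\Xi(\mathcal K')=(\mathcal C,\mathcal A_0)$.

**Definition 4** (Calculus).

**Individuals.** The individuals of $\mathcal A_0$ are *named*, and they are *roots* of *rank* $0$. If $u$ is a root, then $u.\langle R,B,i\rangle$ is a root of rank $\mathsf{rank}(u)+1$. For any individual $s$ and positive integer $i$, the individual $s.i$ is *blockable* and is a *child* (successor) of $s$. The *depth* $\mathsf{dep}(s)$ is the number of ancestors of $s$; roots have none.

In an ABox $\mathcal A$, two individuals are *adjacent* if a role assertion connects them. A *stray* of a root $u$ is a blockable individual that is adjacent to $u$ and is not its child. Equalities and inequalities are symmetric.

**Blocking.** Let $\mathcal L(s)$ be the set of atomic concepts asserted of $s$, and let $\mathcal L(s,t)$ be the set of atomic roles asserted of $(s,t)$. Fix a strict ordering $\prec$ that contains the ancestor relation, and proceed by induction on $\prec$. For blockable $s,t$ with parents $s',t'$, we say that $t$ *directly blocks* $s$ if $t$ is unblocked, $t\prec s$,

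$$\mathcal L(s)=\mathcal L(t),\quad \mathcal L(s')=\mathcal L(t'),\quad \mathcal L(s,s')=\mathcal L(t,t'),\quad \mathcal L(s',s)=\mathcal L(t',t),$$

and Proviso 2 below holds. A child of a blocked individual is *indirectly blocked*, and *blocked* means directly or indirectly blocked. An individual is *live* if it is not indirectly blocked.

**Merging.** To *merge $s$ into $t$*, first *prune*: delete every assertion that mentions a descendant of $s$. Then replace $s$ by $t$ in all assertions, including annotations. If $s$ is a root, record a *renaming* $s\mapsto t$. We write $\|u\|$ for the end of the chain of renamings that starts at $u$.

**Rules.**

- *Hyp-rule.* Suppose that $\sigma$ maps the variables of a clause to live individuals of $\mathcal A$, so that all antecedent atoms and no consequent atoms are in $\mathcal A$. Branch, adding one instantiated consequent atom in each branch. If the consequent is empty, add a clash.
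- *$\ge$-rule.* Suppose that ${\ge}n\,R.B(s)\in\mathcal A$ and $s$ is unblocked. *Witnesses* are individuals $w_1,\dots,w_n$, each a child of $s$ or unblocked, with all of $R(s,w_i)$, $B(w_i)$, and $w_i\not\approx w_j$ ($i<j$) in $\mathcal A$. If there are none, add these assertions for $n$ children of $s$ not used before on the branch.
- *$\approx$-rule.* Given a possibly annotated equality between distinct live individuals, merge one into the other. A named individual is merged only into a named one, a root only into a root, and no individual into its own descendant. The rule may not be used while the *NI*-rule applies to an equality between the same two individuals.
- *$\bot$-rule.* Add a clash if $\mathcal A$ contains $s\not\approx s$, or both $A(s)$ and $\neg A(s)$, for a live $s$.
- *NI-rule.* Suppose that $s\approx t\,@^u_{\le n\,R.B}\in\mathcal A$, where $u$ is a root, $s$ and $t$ are live and blockable (possibly equal), and $s$ is not a child of $u$. Branch on $i=1,\dots,n$, merging $s$ into $\|u.\langle R,B,i\rangle\|$.

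**Derivation.** A *derivation* is a tree of ABoxes that starts at $\mathcal A_0$. A node is a leaf if it contains a clash or no rule applies. Otherwise its children are the outcomes of one rule application.

**Proviso 2.** For $t$ to block $s$ directly, $t$ must not be a stray of the parent of $s$.

This condition matters only if $s$ is the child of a root. It is automatic if $\prec$ puts no blockable individual before such a child, as with the ancestor ordering or the ordering by depth. All proofs below also apply if children of roots are simply never blocked.

**Lemma 2** (Shape). *Every ABox in a derivation has the following properties.*

- **(S1)** *Each blockable individual is adjacent to its parent. Two distinct blockable individuals are adjacent only if one is the parent of the other.*
- **(S2)** *An equality $s\approx t\,@^u_{\le n\,R.B}$ is accompanied by $R(u,s)$ and $R(u,t)$. An unannotated equality has a named side, and $O_a$ is asserted only of named individuals.*
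- **(S3)** *The renamings are functional and acyclic, and a renamed root occurs in no assertion.*

*Moreover:*

- **(M)** *If $s$ is merged into a blockable $t$, then $s$ is blockable and $t$ is its sibling, parent, or grandparent.*

*Proof.* We first derive (M) from (S1) and (S2). The merge is made by the $\approx$-rule, so $s$ is blockable. The equality is therefore annotated with some $u$ adjacent to both $s$ and $t$. If $u$ is a root, both are its children, since otherwise the *NI*-rule would take precedence. If $u$ is blockable, each of $s,t$ is $u$, its parent, or its child. As $t$ is neither $s$ nor a descendant of $s$, (M) follows.

The properties hold in $\mathcal A_0$. The *Hyp*-, $\ge$-, and $\bot$-rules preserve them by the form of the clauses. In particular, the only new adjacencies they create are loops and parent–child pairs.

Now let $s$ be merged into $t$. A surviving blockable individual keeps its edge to its parent. A new edge between blockable individuals needs $t$ to be blockable. After pruning, the only blockable neighbors of $s$ are $s$ and its parent, and by (M) the individual $t$ equals that parent or is its child or parent. This gives (S1).

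The role assertions in (S2) are pruned only together with their equality, and named individuals are replaced only by named ones. This gives (S2). Finally, $s$ and $t$ are distinct and have no renamings, and $s$ disappears, which gives (S3). ∎

**Lemma 3** (Soundness). *If $\mathcal K'$ is satisfiable, every derivation has a branch without a clash.*

*Proof.* Let $I\models\mathcal K'$ and put $O_a^I=\{a^I\}$. We interpret all roots in advance, by recursion on rank. If $u^I$ has finitely many $R$-neighbors in $B^I$, list them as the values of $u.\langle R,B,1\rangle,u.\langle R,B,2\rangle,\dots$. All other values are arbitrary.

Call $s\approx t\,@^u_{\le n\,R.B}$ *true* if $s^I=t^I$, this element is an $R$-neighbor of $u^I$ in $B^I$, and $u^I$ satisfies ${\le}n\,R.B$. Call $s\mapsto t$ true if $s^I=t^I$. Everything in $\mathcal A_0$ is true, and we show that each rule has an outcome in which everything is still true.

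- (*Hyp*-rule) RBox clauses hold in $I$. For a clause from $\top\sqsubseteq\bigsqcup_iC_i$, choose $i$ with $\sigma(x)^I\in C_i^I$. The atoms of $\mathsf{lhs}(C_i)$ are true under $\sigma$, so by the table some atom of $\mathsf{rhs}(C_i)$ is true. For at-most restrictions this is the pigeonhole principle.
- ($\ge$-rule) Interpret the new children as $n$ distinct suitable neighbors.
- ($\approx$-rule) The merge replaces an individual by one with the same value.
- (*NI*-rule) Since the equality is true, $s$ has the value of $u.\langle R,B,i\rangle$ for some $i\le n$, and hence the value of $\|u.\langle R,B,i\rangle\|$. Take that outcome.

The $\bot$-rule never applies on this branch. ∎

**Lemma 4** (Completeness). *If some derivation has a clash-free leaf $\mathcal A$, then $(\mathcal C,\mathcal A_0)$ is satisfiable.*

*Proof.* For a live $s$, let $s^*=s$ if $s$ is unblocked, and otherwise let $s^*$ be a fixed direct blocker of $s$. We define *paths* and their *tails* inductively. Each root of $\mathcal A$ is a path and is its own tail. If $p$ is a path and $c$ is a child of $\mathsf{tail}(p)$ in $\mathcal A$, then $pc$ is a path with tail $c^*$.

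Tails are unblocked, and by (S1) every unblocked individual is a tail. A root is the tail of no path but itself.

For each path $p$, define a partial map $f_p$ from paths to live individuals:

1. $f_p(p)=\mathsf{tail}(p)$;
2. $f_p(pc)=c$, and $f_{pc}(p)$ is the parent of $c^*$;
3. $f_p(q)=\mathsf{tail}(q)$ if the tails of $p$ and $q$ are both roots, or if one is a stray of the other.

Items 2 and 3 could overlap only for a root $u$ and a path $uc$ with $c^*$ a stray of $u$. This is impossible if $c^*=c$, and Proviso 2 excludes it otherwise. The maps have three properties.

- **(F1)** *If $f_p(q)$ is defined, so is $f_q(p)$, and $\mathcal L(f_p(q))=\mathcal L(\mathsf{tail}(q))$ and $\mathcal L(\mathsf{tail}(p),f_p(q))=\mathcal L(f_q(p),\mathsf{tail}(q))$.* For Item 2 these are the four blocking equations. For the other items they are identities.
- **(F2)** *$f_p$ takes a value twice only if $p$ is a root and the value is a stray of $p$.* Indeed, each other value is the tail, a child of it, its parent, or a root obtained from Item 3, and each of these is taken once.
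- **(F3)** *Every individual adjacent to $\mathsf{tail}(p)$ that is its child or is unblocked is a value of $f_p$.* This follows from (S1) and from the fact that unblocked individuals are tails.

Let $I$ have the paths as its domain, and put

$$A^I=\{p\mid A\in\mathcal L(\mathsf{tail}(p))\},\qquad R^I=\{(p,q)\mid f_p(q)\text{ is defined and }R(\mathsf{tail}(p),f_p(q))\in\mathcal A\}.$$

By (F1), the second equation holds for inverse roles too, and $q\in A^I$ iff $A(f_p(q))\in\mathcal A$. Since the $\bot$-rule does not apply, $B(f_p(q))\in\mathcal A$ implies $q\in B^I$ for every literal $B$.

If ${\ge}n\,R.B(\mathsf{tail}(p))\in\mathcal A$, this assertion has witnesses. They are distinct because the $\bot$-rule does not apply, and they are values of $f_p$ by (F3). Their preimages show that $p\in({\ge}n\,R.B)^I$.

Now let $\mu$ satisfy the antecedent of a clause in $I$, and put $p=\mu(x)$. Define

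$$\sigma(x)=\mathsf{tail}(p),\qquad\sigma(y)=f_p(\mu(y)),\qquad\sigma(z)=\mu(z)$$

for all $y$- and $z$-variables. Here $f_p(\mu(y))$ is defined because $y$ occurs in a role atom of the antecedent, and $\mu(z)$ is a named individual by (S2). Then $\sigma$ maps the antecedent into $\mathcal A$. As the *Hyp*-rule does not apply, $\sigma(V)\in\mathcal A$ for some consequent atom $V$.

If $V$ is a concept or role atom, it holds under $\mu$ by what we have just shown. If $V$ is an equality, the two sides of $\sigma(V)$ coincide, since otherwise the $\approx$- or *NI*-rule would apply. For $x\approx z$, the tail of $p$ is then the root $\mu(z)$, so $p=\mu(z)$. For $y\approx y'\,@^x_C$, the common value is not a stray of $\sigma(x)$, since the *NI*-rule does not apply. Hence $\mu(y)=\mu(y')$ by (F2). Thus $I\models\mathcal C$.

Finally, put $a^I=\|a\|$ for named $a$. Assertions of $\mathcal A_0$ are never pruned, so they occur in $\mathcal A$ with each $a$ replaced by $\|a\|$. The concept and role assertions among them hold by Item 3. The equalities and inequalities hold because the $\approx$- and $\bot$-rules do not apply. ∎

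The last two lemmas hold for all derivations. For termination we exclude merges into roots whose names are too long.

**Definition 5** (Orderly Derivation). A derivation is *orderly* if, whenever the $\approx$-rule merges $s$ into a root $t$,

- **(O1)** $\mathsf{rank}(t)\le\mathsf{rank}(s)$ if $s$ is a root, and
- **(O2)** $\mathsf{rank}(t)\le\mathsf{rank}(u)+1$ if the equality is annotated with a root $u$ of which $s$ is a stray.

A derivation that never uses the *NI*-rule is orderly, since all its roots have rank $0$.

**Lemma 5** (Termination). *In an orderly derivation, the length of each branch and the number of individuals on it are at most doubly exponential in $|\mathcal K|$.*

*Proof.* Let $m$ be the number of atomic concepts and roles in $\Xi(\mathcal K')$, and let $d=4^m+1$. Call an individual *removed* once it has been merged into another or pruned. By freshness and (S3), a removed individual never returns.

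*Depth.* When the $\ge$-rule is applied to $s$, neither $s$ nor its ancestors are blocked. No two blockable individuals among them agree on all four labels, since the deeper one would be blocked. (Its parent is blockable, so Proviso 2 is vacuous.) Hence $\mathsf{dep}(s)\le4^m$, and all depths are at most $d$.

*Rank.* We prove by induction along the branch that

$$\mathsf{rank}(u)+\mathsf{dep}(w)\le d\quad\text{whenever $w$ is a stray of $u$.}\tag{$*$}$$

By (O1), renamings do not increase rank. So the target of an *NI*-step with annotation $u$ has rank at most $\mathsf{rank}(u)+1$. Only merges create strays, so let $s$ be merged into $t$.

- *$s$ is a root.* The new strays of $t$ were strays of $s$, and (O1) applies.
- *$s$ and $t$ are blockable.* If $t$ becomes a stray of $u$, then $s$ was adjacent to $u$. It was not a child of $u$, for then $t$ would be one too by (M). So $s$ was a stray of $u$, and $\mathsf{dep}(t)\le\mathsf{dep}(s)$.
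- *$s$ is blockable and $t$ is a root.* Only the parent $s'$ of $s$ can become a stray, namely of $t$. Assume that it does. If $t$ is named, $(*)$ is the depth bound. Otherwise, by (S2), the equality used is annotated with some $u$ adjacent to $s$.
  - If $u$ is a root, then $s$ is a stray of $u$. By (O2) or the remark on *NI*-steps, $\mathsf{rank}(t)+\mathsf{dep}(s')\le\mathsf{rank}(u)+\mathsf{dep}(s)\le d$.
  - If $u$ is blockable, the step uses the $\approx$-rule, so $u$ is adjacent to $t$. Also, $u$ is $s'$, $s$, or a child of $s$, and none of these is a child of $t$. So $u$ is a stray of $t$, and $\mathsf{dep}(s')\le\mathsf{dep}(u)$.

This proves $(*)$. The *NI*-rule is applied only at a root $u$ that has a stray, so $\mathsf{rank}(u)<d$. Hence all ranks are at most $d$.

*Branching.* The $\ge$-rule is applied to a given assertion ${\ge}n\,R.B(s)$ at most once. To see this, follow the children it creates through later merges. By (M), until $s$ is removed, each of them remains a child of $s$, $s$ itself, the parent of $s$, or a root, and it keeps its assertions. They are therefore witnesses whenever $s$ is unblocked.

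*Counting.* Let $b$ be the sum of the numbers in the at-least atoms and annotations of $\mathcal C$, and let $k$ be the number of named individuals. Each name extends a named individual by at most $d$ root steps and then at most $d$ child steps, with at most $b$ choices each time. So the branch has at most $N=k(b+1)^{2d}$ individuals.

Each $\ge$-step introduces an individual, each merge removes one, and a clash ends the branch. Each other step is a *Hyp*-step and adds one of at most $|\mathcal C|\cdot N^3$ assertions, where $|\mathcal C|$ is the size of $\mathcal C$. No assertion is added twice, because an assertion disappears only when one of its individuals is removed. Since $b$, $d$, and $|\mathcal C|$ are at most exponential in $|\mathcal K|$, the lemma follows. ∎

**Lemma 6** (Strategy). *The following instructions can always be followed, and they produce an orderly derivation.*

1. *When merging two roots, keep one of least rank.*
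2. *Do not apply the Hyp-rule if a consequent atom would be instantiated to $s\approx t\,@^u_C$ with $s\ne t$ and $s$ a stray of $u$.*
3. *After deriving an annotated equality with distinct sides, apply the $\approx$-rule to it at once.*

*Proof.* Instruction 1 gives (O1). Merging never separates two equal sides. So, by Instruction 3, an annotated equality with distinct sides exists only just after it has been derived. Its sides are then live, and by Instruction 2 neither is a stray of the annotating individual. Hence the $\approx$-rule is available and (O2) is vacuous.

It remains to check that Instruction 2 cannot leave us without a move. Suppose that it forbids an applicable $\sigma$. For each offending group $y_0,\dots,y_n$, remap the whole group to one stray $s$ among its values. The antecedent is still matched, and every consequent atom becomes an old instance or has the form $s\approx s\,@^u_C$. If one of the latter is in the ABox, the *NI*-rule applies to it. Otherwise the *Hyp*-rule applies with the new mapping, and Instruction 2 allows it. ∎

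**Theorem 1.** *Let $\mathcal K$ be a $\mathcal{SHOIQ}^+$ knowledge base and let $\mathcal K'=\Delta(\Omega(\mathcal K))$. Under Provisos 1 and 2, the following are equivalent:*

1. *$\mathcal K$ is satisfiable;*
2. *some derivation for $\Xi(\mathcal K')$ has a clash-free leaf;*
3. *every orderly derivation for $\Xi(\mathcal K')$ has a clash-free leaf.*

*Orderly derivations exist and are finite, so this test decides satisfiability. It can be implemented in 2NExpTime in $|\mathcal K|$.*

*Proof.* Lemmas 1, 3, and 5 give (1)⇒(3). Lemma 6 gives (3)⇒(2). Lemmas 4 and 1 give (2)⇒(1).

For the time bound, take any $\prec$ decidable in polynomial time, follow Lemma 6, and guess one outcome at each step. By Lemma 5 there are doubly exponentially many steps and individuals. Choosing a step means trying tuples of individuals of at most exponential length, and there are doubly exponentially many such tuples. ∎

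## 5. Discussion

The examples below show why the provisos and both conditions of Definition 5 are present. They are not part of the proof.

### 5.1 Inverse and Symmetric Roles

The axioms $\mathsf{Tra}(R)$, $R(a,b)$, $R(b,c)$, $(\forall R^-.A)(c)$, and $\neg A(a)$ are unsatisfiable. Without $\mathsf{Tra}(R^-)$, however, $\Omega$ merely deletes the transitivity axiom, and the result is satisfiable.

Similarly, $S\sqsubseteq R$, $\mathsf{Tra}(S)$, $\mathsf{Sym}(R)$, $S(a,b)$, $S(b,c)$, $(\forall R.A)(c)$, and $\neg A(a)$ are unsatisfiable. Unless $R\sqsubseteq R^-$ is added, their encoding has a model in which $A$ holds of exactly $b$ and $c$.

### 5.2 Blocking the Children of Roots

Consider the assertions $A(b)$, $R(b,a)$, and $E(a)$, the axiom $\mathsf{Dis}(S,T^-)$, and the GCIs

$$E\sqsubseteq\{a\},\quad E\sqsubseteq\exists P.A,\quad A\sqsubseteq\exists S.B,\quad B\sqsubseteq\exists T.\top,\quad \exists T^-.\top\sqsubseteq\exists R.E,\quad \top\sqsubseteq{\le}1\,R^-.\top.$$

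Every $T$-edge ends in an element with an $R$-edge to $a$, and so it ends in $b$. But $b$ has an $S$-edge to an element with an outgoing $T$-edge. This violates disjointness, so the knowledge base is unsatisfiable.

Expand $a$ first, creating $a.1$ in $A$, then $a.1.1$ in $B$, and then $a.1.1.1$. The last individual acquires an $R$-edge to $a$ and is merged into $b$, so $a.1.1$ becomes a stray of $b$. Now create $b.1$ in $B$. Suppose that $a.1.1\prec b.1$, as in the order of creation. Without Proviso 2, $a.1.1$ blocks $b.1$, and the derivation ends in a clash-free leaf.

### 5.3 The Number of Root Individuals

Let $\prec$ be the ancestor ordering, and consider $A(a)$ together with

$$A\sqsubseteq\exists S.B,\quad B\sqsubseteq\exists S.A,\quad A\sqsubseteq\exists S.C,\quad \top\sqsubseteq\exists R.E,\quad E\sqsubseteq\{a\},$$
$$\top\sqsubseteq{\le}1\,R^-.\top,\qquad\top\sqsubseteq{\le}1\,S^-.\top.$$

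This knowledge base has a one-element model. To *attach* $s$ means to create a child of $s$ in $E$ and merge it into $a$, which yields $R(s,a)$. Start with $v=a$ and repeat the following round.

1. Attach $v$. Create below it an $S$-chain $s_1,s_2,s_3$ in $B$, $A$, $C$, respectively, and attach $s_3$. The labels along the chain differ, so none of these is blocked.
2. Derive $s_3\approx v\,@^a_{\le1\,R^-.\top}$ and merge $s_3$ into $v$. The *NI*-rule does not take precedence, because $v$ is not blockable.
3. Now $s_2$ is a stray of $v$. Derive $s_2\approx s_2\,@^v_{\le1\,S^-.\top}$, and let the *NI*-rule turn $s_2$ into $v'=v.\langle S^-,\top,1\rangle$.

The new root $v'$ is in $A$ and has no $S$-edge into $B$, so the round can be repeated with $v'$ in place of $v$. Every step has a single outcome, so this derivation is one infinite branch. It satisfies (O1) and violates (O2).

Every root created here ends up adjacent to $a$. This locates the gap in Lemma 7 of MSH: a bound on the distance of roots from named individuals does not bound their number.

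Violating only (O1) is also enough. Create $s_1$ and $s_2$ below $a$, attach $s_2$, and let the *NI*-rule turn it into $v=a.\langle R^-,\top,1\rangle$, which is thus already attached. In each round, perform the merge of Step 2 by the *NI*-rule, whose target is $\|a.\langle R^-,\top,1\rangle\|=v$. After Step 3, attach $v'$, derive $v\approx v'$, and merge $v$ into $v'$. Then $v'$ takes the place of $v$, and the rounds continue forever.

Termination of *all* derivations can be restored by two small changes to the rules: build (O1) into the $\approx$-rule, and let the *NI*-rule apply whether or not $t$ is blockable. Rule precedence then makes (O2) vacuous, so every derivation is orderly. The proofs of Lemmas 2–5 are unchanged.

## 6. Conclusion

The correctness of the hypertableau algorithm rests on three short facts: the merge property (M), the local maps $f_p$, and the inequality $(*)$. Together they prove the theorem of MSH for all of $\mathcal{SHOIQ}^+$, under two provisos that cannot be dropped. They also give a sufficient condition on the order of rule applications under which the 2NExpTime bound holds.
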